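\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Lag}{\mathscr{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathrm{d}}

\title{Quantum Variational Principle for Lagrangian One-Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the sum over all multi-time curves which King and Nijhoff proposed as the quantum version of the variational principle for Lagrangian one-forms. For arbitrary self-adjoint Hamiltonians, in continuous or discrete time, the average of the propagator over long curves with fixed endpoints converges, and the limit is unitary if and only if the quantum closure relation holds. With two times, or for a confined system, the limit is the multi-time evolution on the largest invariant subspace where the flows commute, and is zero on its complement. This can fail with three or more times. In finite dimensions, the unnormalised sum is singular exactly when this subspace is non-zero. We then determine the classical limit on a compact K\"ahler phase space: the largest proportion of states that can survive the sum equals the proportion of phase space on which the classical closure relation holds. As applications, we obtain unitary sums for compact real forms of the cyclotomic Gaudin hierarchy and for the periodic Toda chain.

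\medskip
\noindent\emph{Key words:} Lagrangian multiforms; closure relation; path integrals; Berezin--Toeplitz quantisation; Gaudin models

\smallskip
\noindent\emph{2020 Mathematics Subject Classification:} 37J35; 81R12; 81S40; 60G50
\end{abstract}

\section{Introduction}

An integrable system comes with a family of commuting flows. The theory of Lagrangian multiforms \cite{LN} derives this family from a single variational principle, in which the submanifold of multi-time carrying the action is varied along with the fields. For a system with finitely many degrees of freedom, the basic objects can be written as
\begin{equation}\label{oneform}
 \Lag=\alpha-\sum_{a=1}^N H_a\,\dd t^a,\qquad S[x,\Gamma]=\int_\Gamma\Lag ,
\end{equation}
where $\alpha$ is a local primitive of the symplectic form, $x$ is a path in phase space and $\Gamma$ is a curve in multi-time. Varying $x$ gives Hamilton's equations. Varying $\Gamma$ gives the \emph{closure relation}, which is equivalent to $\{H_a,H_b\}=0$ for all $a,b$ \cite{CDS,CH,Su}. Such one-forms were built on coadjoint orbits in \cite{CDS}. Caudrelier, Singh and Vicedo \cite{CSV} then obtained one for the cyclotomic Gaudin hierarchy, which includes the periodic Toda chain.

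A principal reason to want an action is to put it in a Feynman integral. King and Nijhoff \cite{KN} observed that, since the classical principle varies $\Gamma$, the quantum theory should sum over $\Gamma$. Schematically,
\begin{equation}\label{proposal}
 K(t)=\sum_{\Gamma\colon 0\to t}U(\Gamma),\qquad U(\Gamma)=\int \mathcal{D}x\; e^{iS[x,\Gamma]/\hbar}.
\end{equation}
They expected this object to be singular for the Lagrangians satisfying the \emph{quantum closure relation}, that is, those for which $U(\Gamma)$ depends only on the endpoint of $\Gamma$. They established this path independence for a family of quadratic Lagrangians, and it was studied further in \cite{KY,SY}. A quantum closure relation for the KdV hierarchy was recently obtained in \cite{Y}, without a path integral. To our knowledge, the sum over $\Gamma$ itself has remained formal. It was not known whether it can be made to converge, what it equals for a non-integrable Lagrangian, or whether it returns the closure relation as $\hbar\to0$.

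Our goal is to answer these three questions. We sum over staircase curves with the weights of a random walk, and let the number of steps tend to infinity. The normalised sum then converges for \emph{any} self-adjoint Hamiltonians, bounded or not, and is unitary exactly when the quantum closure relation holds (Theorem~\ref{th:main}). If $N=2$, or if the system is confined, we find
\[
 K(t)=e^{-i\sum_a t^aH_a/\hbar}\,P,
\]
where $P$ projects onto the largest invariant subspace on which the flows commute. Thus all other states are removed by interference between curves. For $N\ge3$, the transience of the walk also lets through states that are only asymptotically integrable. The singularity anticipated in \cite{KN} does occur, and its coefficient is $K(t)$ (Theorem~\ref{th:singular}). Finally, on a compact K\"ahler phase space $\MM$ with quantum state space $\HH$, we prove that
\[
 \max_{\text{quantisations}}\ \limsup_{\hbar\to0}\ \frac{\Tr K(0)}{\dim\HH}
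 =\frac{\vol\{x\in\MM\mid \{H_a,H_b\}(x)=0\text{ for all }a,b\}}{\vol\MM}
\]
(Theorem~\ref{th:classical}). The classical closure relation is therefore exactly the condition under which the sum over curves can become unitary, on almost all states, in the classical limit.

Some of the ingredients are known. Averaging over Lagrange multipliers to obtain a function of the sum of squares of the constraints is the basis of Klauder's projection operator method \cite{Kl}. The Gaussian average of the holonomy of a constant connection was studied by Kapranov \cite{Kap}. Lemma~\ref{lem:fourier} is a version of these computations, and in finite dimensions it leads quickly to the limit. The general case needs a different argument, which draws on the martingale methods used for bounded harmonic functions of random walks, see \cite{JN} and references therein. The classical limit requires a result on almost commuting matrices, whose antecedents are recalled in Section~\ref{sec:matrices}.

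Section~\ref{sec:review} reviews the propagator along a fixed curve. In Section~\ref{sec:sum}, we define the sum over curves and establish its properties. Section~\ref{sec:classical} deals with the classical limit. Section~\ref{sec:realisations} treats the cyclotomic Gaudin model, the periodic Toda chain and an asymptotically integrable example. Section~\ref{sec:conclusion} contains concluding remarks.

\section{Propagators along multi-time curves}\label{sec:review}

\subsection{The quantum closure relation}

Let $\Ab$ be $\RR$ or $\ZZ$. The multi-time is $\Ab^N$, with standard basis $e_1,\dots,e_N$, and integrals over it are sums when $\Ab=\ZZ$. Let $H_1,\dots,H_N$ be self-adjoint operators on a separable Hilbert space $\HH$. We assume nothing about their domains. Absorbing $\hbar$ into the $H_a$, put
\[
 U_a(s)=e^{-isH_a},\qquad s\in\Ab .
\]
For $\Ab=\ZZ$, this covers any $N$ unitary maps.

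A \emph{staircase curve} $\Gamma$ starts at the origin and consists of finitely many steps $s_1e_{a_1},\dots,s_me_{a_m}$, where the $s_j\in\Ab$ may have either sign or vanish. Its propagator is
\[
 U(\Gamma)=U_{a_m}(s_m)\cdots U_{a_1}(s_1).
\]
The quantum closure relation holds if and only if the groups $U_a$ commute. In general, we define
\[
 \HH_0=\{\psi\in\HH\mid U(\Gamma)\psi=\psi\text{ for every closed staircase curve }\Gamma\}.
\]
Conjugating a closed curve by a step gives a closed curve, so $\HH_0$ is invariant under every $U_a(s)$. It is the largest closed invariant subspace on which the $U_a$ commute, and it contains their joint eigenvectors. If $\dim\HH<\infty$, it is spanned by them. Let $P$ be the orthogonal projection onto $\HH_0$, and put $U(t)=U_N(t^N)\cdots U_1(t^1)$. Then $P$ commutes with each $U(\Gamma)$, and $U(\Gamma)P=U(t)P$ whenever $\Gamma$ ends at $t$.

\subsection{Compact phase spaces}\label{sec:toeplitz}

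Let $\MM$ be a compact connected K\"ahler manifold with a prequantum line bundle. For $\hbar=1/k$, let $\HH^{(k)}$ be the space of holomorphic sections of its $k$-th power. Denote its dimension by $d_k$ and the orthogonal projection onto it by $\Pi_k$. The Toeplitz operator of $f\in C^\infty(\MM)$ is $Q_k(f)=\Pi_kf\Pi_k$. With a suitable sign convention for the Poisson bracket, we have \cite{BMS}
\begin{equation}\label{bms}
 \|Q_k(f)Q_k(g)-Q_k(fg)\|=O(k^{-1}),\qquad
 \|ik[Q_k(f),Q_k(g)]-Q_k(\{f,g\})\|=O(k^{-1}),
\end{equation}
and $d_k^{-1}\Tr Q_k(f)$ tends to the mean of $f$. Consequently, for real $f$, the distribution of the eigenvalues of $Q_k(f)$ converges weakly to the distribution of $f$ under the normalised Liouville measure. Moreover, every Hermitian operator on $\HH^{(k)}$ is $Q_k(f)$ for some real $f$ \cite{BMS}.

Take $\Ab=\RR$ and $U_a(s)=e^{-iskQ_k(H_a)}$, with $H_a$ as in \eqref{oneform}. Then $U(\Gamma)$ is the inner integral in \eqref{proposal}, in the following sense \cite{Bo,Ch,DK}. The lowest eigenspace of $\frac12\nabla^*\nabla$ on sections is $\HH^{(k)}$. If $E_k$ is the eigenvalue, a Dyson expansion gives
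\[
 U_a(s)\Pi_k=\lim_{\mu\to\infty}\exp\bigl(-\mu(\tfrac12\nabla^*\nabla-E_k)-iskH_a\bigr).
\]
Apply the Feynman--Kac--It\^o formula to each of the $m$ steps of $\Gamma$. The integral kernel of $U(\Gamma)$ becomes
\[
 \lim_{\mu\to\infty}e^{m\mu E_k}\int e^{ikS[x,\Gamma]}\,\dd W_\mu(x),
\]
where $W_\mu$ is the pinned Wiener measure on $\MM$ with diffusion constant $\mu$, each step takes unit time, and $e^{ik\int\alpha}$ stands for stochastic parallel transport. This integral is always performed before the sum over $\Gamma$.

\section{The sum over curves}\label{sec:sum}

This section gives a meaning to the outer sum in \eqref{proposal}. We introduce the measure on curves in Section~\ref{sec:measure} and prove convergence in Section~\ref{sec:convergence}. The limit is identified in Section~\ref{sec:principle}, and the singular behaviour is described in Section~\ref{sec:singular}.

\subsection{The measure on curves}\label{sec:measure}

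Put $\epsilon(\theta)=\theta^2/2$ if $\Ab=\RR$, and $\epsilon(\theta)=1-\cos\theta$ if $\Ab=\ZZ$. Let $\gamma_\nu$ be the heat kernel on $\Ab$, that is, the probability density with Fourier transform $e^{-\nu\epsilon(\theta)}$. Fix a step size $\delta>0$. A \emph{round} consists of $2N$ independent steps with law $\gamma_{\delta/2}$, taken along the axes $1,\dots,N,N,\dots,1$ in this order.

Consider a sequence of independent rounds, with displacements $x_j$ and propagators $V_j$, and set
\[
 S_n=x_1+\dots+x_n,\qquad W_n=V_n\cdots V_1 .
\]
Reversing a round shows that $(-x_j,V_j^*)$ has the same law as $(x_j,V_j)$. Up to steps of length zero, every staircase curve is made of finitely many rounds and lies in the support of the corresponding measure.

The density of $S_n$ is $p_n(t)=\prod_a\gamma_{n\delta}(t^a)$. It satisfies $p_n*p_m=p_{n+m}$ and, for each fixed $t$,
\begin{equation}\label{pn}
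 0<p_n(t)=p_n(-t)\le p_n(0),\qquad (2\pi n\delta)^{N/2}p_n(t)\to1,\qquad \|p_n(\cdot-t)-p_n\|_{L^1}\to0 .
\end{equation}
The normalised and unnormalised sums over curves with $n$ rounds are
\[
 K_n(t)=\EE[W_n\mid S_n=t],\qquad G_n(t)=p_n(t)K_n(t).
\]
Operator integrals are taken in the strong sense. For $\Ab=\RR$, conditioning amounts to shifting all steps along each axis by the same amount so that the curve ends at $t$. Hence $K_n(t)$ is a strongly continuous family of contractions. Independence and reversal give
\begin{equation}\label{semigroup}
 G_{n+m}=G_n*G_m,\qquad G_n(t)^*=G_n(-t).
\end{equation}

Below, $\xi$ ranges over $\RR^N$ if $\Ab=\RR$, and over $(\RR/2\pi\ZZ)^N$ if $\Ab=\ZZ$.

\begin{Lemma}\label{lem:fourier}
Let $C_a=e^{-\delta\epsilon(H_a-\xi_a)/2}$ and $\Theta(\xi)=C_1\cdots C_NC_N\cdots C_1$. Then $0\le\Theta(\xi)\le1$, the map $\Theta$ is norm continuous, and in the weak sense
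\begin{equation}\label{fourier}
 G_n(t)=(2\pi)^{-N}\int e^{-i\xi\cdot t}\,\Theta(\xi)^n\,\dd\xi .
\end{equation}
\end{Lemma}

\begin{proof}
The first two claims follow from the spectral theorem. The average of $e^{i\xi_as}U_a(s)$ against $\gamma_{\delta/2}(s)$ is $C_a$, so
\[
 \int e^{i\xi\cdot t}G_n(t)\,\dd t=\EE\bigl[e^{i\xi\cdot S_n}W_n\bigr]=\Theta(\xi)^n .
\]
The function $\langle\psi,G_n(t)\psi\rangle$ is bounded, continuous and integrable, and its Fourier transform is non-negative. The transform is therefore integrable, and the inversion formula applies.
\end{proof}

If $D(t)$ is the inverse Fourier transform of a function with values in positive operators, the Cauchy--Schwarz inequality gives $|\langle\varphi,D(t)\psi\rangle|^2\le\langle\varphi,D(0)\varphi\rangle\langle\psi,D(0)\psi\rangle$. Thus
\begin{equation}\label{cs}
 \|D(t)\psi\|^2\le\|D(0)\|\,\langle\psi,D(0)\psi\rangle .
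\end{equation}

\subsection{Convergence}\label{sec:convergence}

\begin{Proposition}\label{prop:convergence}
For each $t\in\Ab^N$, the strong limit $K(t)=\lim_{n\to\infty}K_n(t)$ exists. For every $\psi\in\HH$,
\begin{equation}\label{K0}
 \|K(t)\psi\|^2\le\langle\psi,K(0)\psi\rangle=\lim_{n\to\infty}\EE\|K_n(S_n)\psi\|^2\le\|\psi\|^2 .
\end{equation}
\end{Proposition}

\begin{proof}
Fix a unit vector $\psi$, and put $f_n(t)=K_n(t)\psi$ and $F_n=\EE\|f_n(S_n)\|^2$. For $m<n$, let $W_{n,m}=V_n\cdots V_{m+1}$. The rounds after the $m$-th are independent of the first $m$, so
\[
 f_n(S_n)=\EE[W_n\psi\mid S_n]=\EE[W_{n,m}f_m(S_m)\mid S_n].
\]
Conditional expectation is an orthogonal projection and $W_{n,m}$ is unitary. Hence
\begin{equation}\label{pythagoras}
 \EE\|W_{n,m}f_m(S_m)-f_n(S_n)\|^2=F_m-F_n .
\end{equation}
In particular, $F_n$ decreases to a limit.

Now fix $t$ and define the random vector $Z_n=W_n^*f_n(t+S_n)$. The integrand in \eqref{pythagoras} is at most $4$, and it is a function of $S_m$ and of the later rounds. Replacing $S_m$ by $t+S_m$ turns it into $\|Z_m-Z_n\|^2$. Therefore
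\[
 \EE\|Z_m-Z_n\|^2\le F_m-F_n+4\|p_m(\cdot-t)-p_m\|_{L^1}.
\]
By \eqref{pn}, $Z_n$ converges in mean square to a random vector $Z$.

Next, we cut a curve with $2n$ rounds in the middle. By \eqref{semigroup},
\[
 G_{2n}(t)\psi=\int G_n(y)^*G_n(t+y)\psi\,\dd y=\EE\bigl[W_n^*G_n(t+S_n)\psi\bigr],
\]
that is,
\[
 K_{2n}(t)\psi=\EE[\rho_nZ_n],\qquad \rho_n=\frac{p_n(t+S_n)}{p_{2n}(t)} .
\]
By \eqref{pn}, the $\rho_n$ are bounded by a constant independent of $n$. For $m<n$, the conditional expectation of $\rho_n$ given the first $m$ rounds is $p_{2n-m}(t+S_m)/p_{2n}(t)$, which tends to $1$ boundedly as $n\to\infty$. Thus $\EE[\rho_nZ_m]\to\EE Z_m$ for each fixed $m$. Also, $\EE[\rho_n(Z_n-Z_m)]$ is small, uniformly in $n>m$, when $m$ is large. It follows that $K_{2n}(t)\psi\to\EE Z$.

For odd indices, put $D_n=G_{2n}-G_{2n+1}$. Its Fourier transform lies between $0$ and $\Theta^{2n}-\Theta^{2n+2}$. By \eqref{cs} and the convergence just proved,
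\[
 \|D_n(t)\psi\|^2\le p_{2n}(0)\bigl\langle\psi,(G_{2n}(0)-G_{2n+2}(0))\psi\bigr\rangle=o\bigl(p_{2n}(0)^2\bigr).
\]
Together with \eqref{pn}, this shows that $K_{2n+1}(t)\psi$ has the same limit.

Finally, the first inequality in \eqref{K0} is the limit of \eqref{cs} for $D=G_n/p_n(0)$. The equality follows from $\langle\psi,\EE Z_n\rangle=F_n$, which holds when $t=0$.
\end{proof}

Call a bounded continuous function $h\colon\Ab^N\to\HH$ \emph{harmonic} if $h=G_1*h$. By \eqref{semigroup}, this implies
\begin{equation}\label{harmonic}
 h(t)=\EE[W_n^*h(t+S_n)]\qquad\text{for all }n .
\end{equation}
A solution of all the multi-time Schr\"odinger equations, $h(t+se_a)=U_a(s)h(t)$, is harmonic. A general harmonic function solves these equations only on average.

\begin{Proposition}\label{prop:harmonic}
For every $\psi\in\HH$, the function $t\mapsto K(t)\psi$ is harmonic, and
\begin{equation}\label{variational}
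 \langle\psi,K(0)\psi\rangle=\max\Bigl\{|\langle\psi,h(0)\rangle|^2\Bigm| h\text{ harmonic},\ \sup_t\|h(t)\|\le1\Bigr\}.
\end{equation}
\end{Proposition}

\begin{proof}
Divide $G_{n+1}=G_1*G_n=G_n*G_1$ by $p_{n+1}(t)$. By \eqref{pn} and dominated convergence, $K=G_1*K=K*G_1$. The second equality gives the continuity of $K(\cdot)\psi$, because translations are continuous in $L^1(\Ab^N;\HH)$. The first then says that it is harmonic.

If $h$ is harmonic, then \eqref{harmonic} gives
\[
 \langle\psi,h(0)\rangle=\EE\langle W_n\psi,h(S_n)\rangle=\EE\langle K_n(S_n)\psi,h(S_n)\rangle .
\]
By Cauchy--Schwarz and \eqref{K0}, the right-hand side of \eqref{variational} is at most the left-hand side. If the latter is non-zero, then $h=\langle\psi,K(0)\psi\rangle^{-1/2}K(\cdot)\psi$ is admissible by \eqref{K0} and gives equality.
\end{proof}

\subsection{The quantum variational principle}\label{sec:principle}

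We say that the system is \emph{confined} if $\dim\HH<\infty$, or if $\Ab=\RR$ and at least one $H_a$ has compact resolvent.

\begin{Theorem}\label{th:main}
Let $H_1,\dots,H_N$ be arbitrary self-adjoint operators, and let $K(t)$ be the sum over curves given by Proposition~\ref{prop:convergence}.
\begin{enumerate}
\item[\rm(i)] We have $K(t)P=PK(t)=U(t)P$. For each $t$, the equality $\|K(t)\psi\|=\|\psi\|$ holds if and only if $\psi\in\HH_0$. In particular, $K(t)$ is unitary for one $t$, and then for all $t$, if and only if the quantum closure relation holds.
\item[\rm(ii)] If $N\le2$, or if the system is confined, then
\begin{equation}\label{projection}
 K(t)=U(t)P\qquad\text{for all }t,
\end{equation}
whatever the step size $\delta$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) The first identity holds for each $K_n$, and so for $K$. Suppose that $\|K(t)\psi\|=\|\psi\|$. Then \eqref{K0} gives $K(0)\psi=\psi$. The harmonic function $h=K(\cdot)\psi$ satisfies $\|h\|\le\|\psi\|$ everywhere, and
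\[
 \psi=h(0)=\EE[W_n^*h(S_n)].
\]
Balls in $\HH$ are strictly convex, so $W_n\psi=h(S_n)$ almost surely. Both sides are continuous in the steps. Hence $U(\Gamma)\psi=h(y)$ for every staircase curve $\Gamma$ ending at any point $y$. Taking $y=0$ gives $\psi\in\HH_0$.

(ii) Let $\psi\perp\HH_0$. By \eqref{K0}, it suffices to show that $\langle\psi,K(0)\psi\rangle=0$.

Suppose first that $N\le2$. Put $h=K(\cdot)\psi$ and $u=\|h\|^2$. By \eqref{harmonic},
\[
 v(t):=\EE\|V_1^*h(t+x_1)-h(t)\|^2=(p_1*u)(t)-u(t).
\]
Summing a telescoping series, we get
\[
 \int\sum_{j=1}^np_j(t)\,v(t)\,\dd t=(p_{n+1}*u)(0)-(p_1*u)(0)\le\|\psi\|^2 .
\]
Since $N\le2$, \eqref{pn} gives $\sum_jp_j(t)=\infty$ for every $t$. So $v=0$ almost everywhere. By continuity, $h(t+x_1)=V_1h(t)$ for every $t$ and every round. As in (i), this gives $h(0)\in\HH_0$. But $h(0)=K(0)\psi$ is orthogonal to $\HH_0$, so it vanishes.

Now suppose that the system is confined, so that $\Theta(\xi)$ is compact. If $\|\Theta(\xi)(1-P)\|=1$, there is a non-zero $\varphi\perp\HH_0$ with $\Theta(\xi)\varphi=\varphi$. Then $\|C_N\cdots C_1\varphi\|=\|\varphi\|$. As the $C_a$ are positive contractions, we find successively $C_1\varphi=\varphi,\dots,C_N\varphi=\varphi$. Thus $\varphi$ is a joint eigenvector of the $U_a$, a contradiction. Therefore
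\begin{equation}\label{gap}
 \|\Theta(\xi)(1-P)\|<1\qquad\text{for all }\xi,
\end{equation}
and by continuity this holds uniformly on compact sets.

Consider the positive measures $(2\pi)^{-N}p_n(0)^{-1}\langle\psi,\Theta(\xi)^n\psi\rangle\,\dd\xi$. By \eqref{fourier}, their Fourier transforms converge pointwise to $\langle\psi,K(t)\psi\rangle$, which is continuous by Proposition~\ref{prop:harmonic}. By L\'evy's continuity theorem, they converge weakly to a measure of mass $\langle\psi,K(0)\psi\rangle$. On the other hand, $p_n(0)^{-1}$ grows only polynomially, so \eqref{gap} shows that their mass on any compact set tends to zero. The limit measure is therefore zero.
\end{proof}

We show in Section~\ref{sec:magnetic} that \eqref{projection} can fail for every $N\ge3$. In that situation, $K(0)$ is still determined by \eqref{variational}.

When $\dim\HH<\infty$, one may also let $\delta\to0$ first, with $\nu=n\delta$ fixed. For $\Ab=\RR$, this amounts to using the Wiener measure on multi-time. By the Lie product formula and dominated convergence, $\Theta(\xi)^n$ in \eqref{fourier} is replaced by $\exp(-\nu\sum_a\epsilon(H_a-\xi_a))$. On $\HH_0^\perp$ there is no joint eigenvector, so $\sum_a\epsilon(H_a-\xi_a)$ is bounded below there by a positive constant. For $\Ab=\RR$ it also grows quadratically in $\xi$. Letting $\nu\to\infty$ thus gives \eqref{projection} again.

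\subsection{The singularity of the unnormalised sum}\label{sec:singular}

To sum over curves of all lengths at once, give each round a weight $z$ and put
\[
 G(z,t)=\sum_{n\ge1}z^nG_n(t),\qquad g(z,t)=\sum_{n\ge1}z^np_n(t),\qquad |z|<1 .
\]
The scalar function $g$ does not depend on the Lagrangian. By \eqref{pn} and Pringsheim's theorem, it is singular at $z=1$.

\begin{Theorem}\label{th:singular}
For every integer $m\ge\max(0,N/2-1)$, the ratio $\partial_z^mG(z,t)/\partial_z^mg(z,t)$ converges strongly to $K(t)$ as $z\uparrow1$. If $\dim\HH<\infty$, then
\[
 G(z,t)-g(z,t)\,U(t)P
\]
extends holomorphically to a disc of radius greater than $1$. In this case, $G(z,t)$ is singular at $z=1$ if and only if the quantum closure relation holds on a non-zero invariant subspace.
\end{Theorem}

\begin{proof}
The ratio is an average of the $K_n(t)$ with non-negative weights. Since $\sum_nn^mp_n(t)=\infty$, the weight of each fixed $n$ tends to zero as $z\uparrow1$. The first claim now follows from Proposition~\ref{prop:convergence}.

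In finite dimensions, $\|\Theta(\xi)\|\le\prod_a\|C_a\|^2$ is integrable, and it tends to zero at infinity when $\Ab=\RR$. By \eqref{gap}, $r=\sup_\xi\|\Theta(\xi)(1-P)\|<1$. Then \eqref{fourier} gives $\|G_n(t)(1-P)\|=O(r^{n-1})$, while $G_n(t)P=p_n(t)U(t)P$.
\end{proof}

This confirms the expectation of \cite{KN}, with the refinement that closure on a subspace already produces the singularity.

\section{The classical limit}\label{sec:classical}

We now return to the setting of Section~\ref{sec:toeplitz}. Since $\HH^{(k)}$ is finite-dimensional, $\Tr K(0)$ counts joint eigenvectors. The main task is to produce many of these from classical information alone.

\subsection{Joint eigenvectors of almost commuting matrices}\label{sec:matrices}

Two almost commuting Hermitian matrices are close in norm to a commuting pair, uniformly in the dimension \cite{KS,Lin}. For three matrices this is false \cite{Dav}, although it is true for any number of them in the normalised Hilbert--Schmidt norm \cite{Gl}. We need a statement in the operator norm for any number of matrices. It gives up a small proportion of the space, and it requires small commutators only on the part selected by a cut-off $F$.

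\begin{Lemma}\label{lem:matrices}
For every $N$ and $\varepsilon\in(0,1)$, there is $\eta>0$ with the following property. Let $X_1,\dots,X_N$ and $F$ be Hermitian matrices of any size, with $0\le F\le1$. Put $\Lambda=\max_{a,b}\|[X_a,X_b]\|$, and suppose that
\begin{equation}\label{hyp}
 \|[X_a,X_b]F\|\le\eta,\qquad (1+\Lambda)\|[X_a,F]\|\le\eta\qquad\text{for all }a,b .
\end{equation}
Let $m$ be the number of eigenvalues of $F$ in $[1-\varepsilon/16,1]$. Then there are Hermitian matrices $X_a'$, with $\|X_a'-X_a\|\le20$, which have at least $(1-\varepsilon)m$ orthonormal joint eigenvectors.
\end{Lemma}

\begin{proof}
Choose a smooth function $0\le\chi\le1$, with compact support in $(-\frac12,\frac12)$, such that $w=\int\chi^2$ satisfies $w^N\ge1-\varepsilon/8$. We write $O(\eta)$ for an operator of norm at most $C\eta$, where $C$ depends only on $N$ and $\chi$. Let $\mathcal V$ be the space on which the matrices act. For $j\in\ZZ^N$, put $B_j=\chi(X_N-j_N)\cdots\chi(X_1-j_1)$, and define
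\[
 J\colon\ \mathcal V\to\ell^2(\ZZ^N;\mathcal V),\qquad (J\psi)_j=B_jF\psi .
\]
Only finitely many $B_j$ are non-zero, and $\|J\|\le1$. Let $c_a$ be multiplication by $j_a$. We will transport the commuting operators $c_a$ back to $\mathcal V$.

\emph{Step 1: $J$ is close to an isometry on many vectors.} The hypotheses are unchanged if each $X_a$ is replaced by $X_a-y_a$ with $y_a\in[0,1]$. Averaging over $y_N,\dots,y_1$ in turn, the mean of $\sum_jB_j^*B_j$ is $w^N$ times the identity. Let $E$ be the spectral projection of $F$ for $[1-\varepsilon/16,1]$. We can then choose the shifts so that
\[
 \Tr(EJ^*J)\ge w^N\Tr(EF^2)\ge(1-\varepsilon/4)m .
\]
The compression of $J^*J$ to the range of $E$ thus has at most $\varepsilon m$ eigenvalues below $3/4$. By the min-max principle, $J^*J$ has at least $(1-\varepsilon)m$ eigenvalues in $[3/4,1]$. So does $JJ^*$.

\emph{Step 2: commutator estimates.} For $\theta\in[-\pi,\pi]$, Poisson summation gives
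\begin{equation}\label{poisson}
 \chi_\theta(x):=\sum_{j\in\ZZ}e^{i\theta j}\chi(x-j)=\sum_{l\in\ZZ}\widehat\chi(\theta+2\pi l)\,e^{i(\theta+2\pi l)x},
\end{equation}
where $\widehat\chi$ decays rapidly. Note that $|\chi_\theta|\le1$ and $\overline{\chi_\theta}=\chi_{-\theta}$. Let $W$ be any product of at most $2N$ factors of the form $\chi_\theta(X_a)$. We use the identity
\[
 [e^{i\nu X},Y]=i\int_0^\nu e^{i(\nu-s)X}[X,Y]e^{isX}\,\dd s .
\]
With \eqref{hyp} and \eqref{poisson}, it gives $(1+\Lambda)\|[e^{i\nu X_a},F]\|\le|\nu|\eta$ and $(1+\Lambda)[W,F]=O(\eta)$. Moving $F$ to the left, we deduce that
\[
 \|[X_a,X_b]\,e^{is'X_b}e^{isX_a}WF\|\le(C+|s|+|s'|)\eta .
\]
Applying the same identity once or twice and summing \eqref{poisson}, we obtain, uniformly in $\theta$ and $\theta'$,
\begin{equation}\label{reorder}
 [\chi_\theta(X_a),X_b]\,WF=O(\eta),\qquad [\chi_\theta(X_a),\chi_{\theta'}(X_b)]\,WF=O(\eta).
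\end{equation}

Use Fourier series to identify $\ell^2(\ZZ^N;\mathcal V)$ with $L^2$ of the torus, with normalised measure. Then $c_a=-i\partial_{\theta_a}$ and $(J\psi)(\theta)=B_\theta F\psi$, where $B_\theta=\chi_{\theta_N}(X_N)\cdots\chi_{\theta_1}(X_1)$. We have $|(-i\partial_\theta-x)\chi_\theta(x)|\le\frac12$. By \eqref{hyp} and \eqref{reorder}, if $\eta$ is small enough,
\begin{equation}\label{intertwine}
 \|c_aJ-JX_a\|\le1 .
\end{equation}
The integral kernel of $JJ^*$ is
\[
 B_\theta F^2B_{\theta'}^*=\prod_a\bigl(\chi_{\theta_a}\chi_{-\theta_a'}\bigr)(X_a)\,F^2+O(\eta).
\]
The translates of $\chi$ have disjoint supports, so $\chi_{\theta_a}\chi_{-\theta'_a}$ depends only on $\theta_a-\theta_a'$. The main term is therefore a convolution, that is, a block diagonal operator on $\ell^2(\ZZ^N;\mathcal V)$. Taking the block diagonal part does not increase norms. Hence, for small $\eta$, the block diagonal part $D$ of $JJ^*$ satisfies
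\begin{equation}\label{block}
 \|JJ^*-D\|\le\tfrac14 .
\end{equation}

\emph{Step 3: the perturbation.} Let $\mathcal K$ be the spectral subspace of $D$ for $[\frac12,\infty)$. It is finite-dimensional and invariant under the $c_a$. By Step~1 and \eqref{block}, $\dim\mathcal K\ge(1-\varepsilon)m$. Let $Y$ be the restriction of $J^*$ to $\mathcal K$. By \eqref{block} and \eqref{intertwine},
\[
 \tfrac14\le Y^*Y\le1,\qquad \|X_aY-Yc_a\|\le1,\qquad \|[c_a,Y^*Y]\|\le2 .
\]
Expanding $|Y|^{-1}=(Y^*Y)^{-1/2}$ in powers of $1-Y^*Y$ gives $\|[c_a,|Y|^{-1}]\|\le8$. The isometry $I=Y|Y|^{-1}$ therefore satisfies $\|X_aI-Ic_a\|\le10$. Put $\Pi=II^*$ and
\[
 X_a'=Ic_aI^*+(1-\Pi)X_a(1-\Pi).
\]
Then
\[
 X_a-X_a'=(X_aI-Ic_a)I^*+\bigl((1-\Pi)(X_aI-Ic_a)I^*\bigr)^*
\]
has norm at most $20$. Since $X_a'I=Ic_a$, the image under $I$ of an orthonormal joint eigenbasis of the $c_a$ in $\mathcal K$ consists of joint eigenvectors. Undoing the shifts of Step~1 completes the proof.
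\end{proof}

\subsection{Recovering the closure relation}

Let $H_1,\dots,H_N$ be arbitrary smooth real functions on $\MM$. The set where the classical closure relation holds is
\[
 \mathcal C=\{x\in\MM\mid\{H_a,H_b\}(x)=0\text{ for all }a,b\}.
\]
A \emph{quantisation} of \eqref{oneform} is a choice, for each $k$, of Hermitian operators $\widehat H_a$ on $\HH^{(k)}$ such that
\begin{equation}\label{admissible}
 \|\widehat H_a-Q_k(H_a)\|=o(k^{-1/2}).
\end{equation}
This allows all changes of operator ordering and all corrections of order $\hbar$. By Section~\ref{sec:toeplitz}, the $\widehat H_a$ are the Toeplitz operators of a one-form \eqref{oneform} with $k$-dependent coefficients. Let $K$ be the sum over curves for the operators $k\widehat H_a$, with $\Ab=\RR$. By Theorem~\ref{th:main}, the proportion of states surviving the sum is
\[
 r_k=\frac{\Tr K(0)}{d_k}=\frac{\dim\HH_0}{d_k}.
\]

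\begin{Theorem}\label{th:classical}
Every quantisation satisfies
\[
 \limsup_{k\to\infty}r_k\le\frac{\vol\mathcal C}{\vol\MM},
\]
and there is a quantisation for which $r_k$ converges to the right-hand side. In particular, the one-form \eqref{oneform} satisfies the classical closure relation if and only if it has a quantisation with $r_k\to1$.
\end{Theorem}

\begin{proof}
We start with the upper bound. Let $\psi$ be a unit joint eigenvector of the $\widehat H_a$, with eigenvalues $\xi_a$, and put $A_a=Q_k(H_a)-\xi_a$. All estimates below are uniform in $\psi$. By \eqref{admissible}, $\|A_a\psi\|=o(k^{-1/2})$. Fix $a,b$ and let $B=Q_k(\{H_a,H_b\})$. By \eqref{bms}, $\|[A_c,B]\|=O(k^{-1})$ for every $c$, so also $\|A_cB\psi\|=o(k^{-1/2})$. Hence
\[
 \langle B\psi,[A_a,A_b]\psi\rangle=\langle A_aB\psi,A_b\psi\rangle-\langle A_bB\psi,A_a\psi\rangle=o(k^{-1}).
\]
Since $ik[A_a,A_b]=B+O(k^{-1})$, we get $\|B\psi\|=o(1)$. With $\phi=\sum_{a<b}\{H_a,H_b\}^2$, it follows that $\Tr(PQ_k(\phi))=o(d_k)$.

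For $s>0$, let $E_s$ be the spectral projection of $Q_k(\phi)\ge0$ for $[0,s]$. Then $1\le E_s+Q_k(\phi)/s$, so $\Tr P\le\Tr E_s+o(d_k)$. The limiting eigenvalue distribution gives
\[
 \limsup_{k\to\infty}r_k\le\frac{\vol\{\phi\le s\}}{\vol\MM}.
\]
Letting $s\to0$ proves the bound.

For the converse, fix $\varepsilon\in(0,1)$ and let $\eta$ be as in Lemma~\ref{lem:matrices}. Choose a smooth function $0\le f\le1$ which equals $1$ on $\mathcal C$ and on whose support $|\{H_a,H_b\}|\le\eta\varepsilon^2/2$ for all $a,b$. Put
\[
 X_a=\varepsilon^{-1}k^{1/2}Q_k(H_a),\qquad F=Q_k(f).
\]
By \eqref{bms}, as $k\to\infty$,
\[
 \Lambda=O(1),\qquad \|[X_a,F]\|=O(k^{-1/2}),\qquad \|[X_a,X_b]F\|\le\eta/2+O(k^{-1}).
\]
So the lemma applies for large $k$. Moreover, $\liminf m/d_k\ge\vol\mathcal C/\vol\MM$, again by the limiting eigenvalue distribution. For all large $k$, the operators $\widehat H_a=\varepsilon k^{-1/2}X_a'$ therefore satisfy
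\[
 \|\widehat H_a-Q_k(H_a)\|\le20\,\varepsilon k^{-1/2},\qquad r_k\ge\frac{\vol\mathcal C}{\vol\MM}-2\varepsilon .
\]
Letting $\varepsilon$ tend to zero slowly enough with $k$ gives the required quantisation. The last assertion holds because a closed set of full volume is the whole of $\MM$.
\end{proof}

The exponent in \eqref{admissible} is optimal. Indeed, apply Lemma~\ref{lem:matrices} with $F=1$ and $X_a=ck^{1/2}Q_k(H_a)$, for a small constant $c$. It shows that corrections of size $O(k^{-1/2})$ achieve $r_k\ge1-\varepsilon$ for \emph{any} Hamiltonians. If the classical closure relation holds, we may take $X_a=ckQ_k(H_a)$ instead, and corrections of size $O(k^{-1})$ are then enough to achieve $r_k\ge1-\varepsilon$.

If $\MM$ and the $H_a$ are real analytic, then $\mathcal C$ is either $\MM$ or a null set. Theorem~\ref{th:classical} becomes a zero-one law: either some quantisation has $r_k\to1$, or every quantisation has $r_k\to0$.

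\section{Realisations}\label{sec:realisations}

We now apply the results to three systems. In the first two, no state is lost in the sum over curves. The third shows that Theorem~\ref{th:main}(ii) needs its hypotheses.

\subsection{Cyclotomic Gaudin model}

{\bf Lax matrix.} Let $\g$ be a complex simple Lie algebra with an automorphism $\sigma$ of order $T$, and let $\omega$ be a primitive $T$-th root of unity. Choose non-zero points $\zeta_1,\dots,\zeta_R$ with disjoint orbits under multiplication by $\omega$. We take the Lax matrix of \cite{CSV} with a simple pole at the origin,
\[
 L(\lambda)=\frac{X_0}{\lambda}+\frac1T\sum_{r=1}^R\sum_{l=0}^{T-1}\frac{\sigma^lA_r}{\lambda-\omega^l\zeta_r}+X_\infty,
\]
where $X_0\in\g^\sigma$, and $X_\infty$ is a constant with $\sigma X_\infty=\omega X_\infty$. The Hamiltonians form the algebra $\mathcal A$ generated by the functions $\Phi(L(\lambda))$, for homogeneous invariant polynomials $\Phi$ on $\g$ and regular points $\lambda$.

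\medskip\noindent
{\bf Orbit realisation.} Let $\mathfrak k$ be a compact real form preserved by $\sigma$. Let each $A_r$ range over an integral orbit in $i\mathfrak k$ of the compact group, and let $X_0$ range over an integral orbit in $i\mathfrak k^\sigma$ of the connected subgroup with Lie algebra $\mathfrak k^\sigma$. The product $\MM$ of these orbits is a compact K\"ahler manifold. The multiform of \cite{CSV} has the form \eqref{oneform} on $\MM$, with $H_a\in\mathcal A$.

For a unitary theory, the $H_a$ must be real. In each of the following cases, the whole algebra $\mathcal A$ has real generators.
\begin{enumerate}
\item[(a)] $T\le2$, the $\zeta_r$ are real and $X_\infty\in i\mathfrak k$. Then $L(\lambda)\in i\mathfrak k$ for real $\lambda$.
\item[(b)] $T$ is arbitrary, $\g^\sigma$ is abelian, $|\zeta_r|=1$ and $X_\infty=0$, and the constant $X_0$ is replaced by the conserved quantity $-\frac1{2T}\sum_{r,l}\sigma^lA_r$. Then, for $|\lambda|=1$,
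\[
 \lambda L(\lambda)=\frac1{2T}\sum_{r,l}\frac{\lambda+\omega^l\zeta_r}{\lambda-\omega^l\zeta_r}\,\sigma^lA_r\in\mathfrak k .
\]
\end{enumerate}
Case (b) includes the Coxeter automorphism, which is the one used in the examples of \cite{CSV}.

\medskip\noindent
{\bf Quantum Hamiltonians.} We use the following result of Vicedo and Young \cite[Section~2]{VY}, applied to the Segal--Sugawara vectors of \cite{FF}. To each $\Phi$ there corresponds a rational function $Z_\Phi(\lambda)$, polynomial in $X_\infty$, with values in $U(\g)^{\otimes R}\otimes U(\g^\sigma)$. All these values commute with each other. When $X_\infty=0$, they also commute with the diagonal $\g^\sigma$.

If $X_\infty$ is given degree one, then $Z_\Phi(\lambda)$ can be normalised to have leading Poincar\'e--Birkhoff--Witt term $\Phi(L(\lambda))$. This is read off from the construction: moving one factor of the Segal--Sugawara vector to the marked points produces a fixed multiple of $L(\lambda)$, up to terms of lower degree. In case (b), the factor $U(\g^\sigma)$ is central, and the diagonal $\g^\sigma$ is abelian and commutes with the $Z_\Phi(\lambda)$. So the substitution for $X_0$ preserves commutativity.

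These operators need not be Hermitian. We get around this with the triangular truncation estimate used by Kahan \cite{Kah}.

\begin{Theorem}\label{th:gaudin}
Let $H_1,\dots,H_N\in\mathcal A$ be real on $\MM$. Then the cyclotomic Gaudin multiform has a quantisation with $\|\widehat H_a-Q_k(H_a)\|=O(k^{-1}\log k)$ for which the sum over curves is unitary for every $k$, namely
\[
 K(t)=\exp\Bigl(-ik\sum_at^a\widehat H_a\Bigr).
\]
\end{Theorem}

\begin{proof}
By the Borel--Weil theorem, $\HH^{(k)}$ is a module over $U(\g)^{\otimes R}\otimes U(\g^\sigma)$. A Lie algebra generator acts on it as $kQ_k(f)+O(1)$, where $f$ is the corresponding linear function on $\MM$ \cite{Tu}. Replace $X_\infty$ by $kX_\infty$ in $Z_\Phi$. Then \eqref{bms} shows that $k^{-\deg\Phi}Z_\Phi(\lambda)$ acts as $Q_k(\Phi(L(\lambda)))+O(k^{-1})$. Taking polynomials in these operators, we obtain commuting operators $Z_a$ with
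\[
 \|Z_a-Q_k(H_a)\|=O(k^{-1}).
\]
Choose an orthonormal basis in which all the $Z_a$ are upper triangular, and let $\widehat H_a$ be the diagonal part of $Q_k(H_a)$ in this basis. The $\widehat H_a$ are Hermitian and commute.

The strictly lower triangular part of a $d\times d$ matrix $E$ has norm at most $\lceil\log_2d\rceil\,\|E\|$. Indeed, repeated halving writes it as a sum of $\lceil\log_2d\rceil$ matrices, each consisting of submatrices of $E$ placed in disjoint rows and columns. Now $Q_k(H_a)$ and $Q_k(H_a)-Z_a$ have the same strictly lower triangular part, and the strictly upper triangular part of $Q_k(H_a)$ is its adjoint. Hence $\|\widehat H_a-Q_k(H_a)\|=O(k^{-1}\log d_k)$. Since $d_k$ grows polynomially, Theorem~\ref{th:main} gives the result.
\end{proof}

\subsection{Periodic Toda chain}

The Toda orbit of \cite{CSV} is non-compact and has zero total momentum. We therefore take $\HH$ to be $L^2$ of the hyperplane $\sum_{i=1}^Tq_i=0$, and put
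\[
 H_1=-\frac{\hbar^2}{2}\Delta+\sum_{i=1}^T\mathcal W(q_i-q_{i+1}),\qquad q_{T+1}=q_1 .
\]
Suppose that $\mathcal W$ is continuous and bounded below, and that $\mathcal W(x)\to\infty$ as $x\to+\infty$. The differences $q_i-q_{i+1}$ sum to zero, so the potential tends to infinity on the hyperplane and $H_1$ has compact resolvent. By Theorem~\ref{th:main}(ii), for \emph{any} self-adjoint $H_2,\dots,H_N$, the sum over curves is the evolution restricted to the closed span of the joint eigenfunctions.

For $\mathcal W(x)=e^x$ and the higher Toda Hamiltonians, the joint eigenfunctions form an orthonormal basis \cite{An}. The sum over curves is then the full unitary evolution of the hierarchy.

\subsection{An asymptotically integrable system}\label{sec:magnetic}

Let $\Ab=\RR$ and $\HH=L^2(\RR^N)$. Let $A=\sum_aA_a\,\dd q^a$ be a smooth, real, compactly supported one-form with $\dd A\ne0$, and consider
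\[
 \Lag=\sum_ap_a\,\dd q^a-\sum_a\bigl(p_a-A_a(q)\bigr)\dd t^a,\qquad H_a=-i\partial_a-A_a(q).
\]
The classical closure relation fails only over a bounded set of positions.

\begin{Proposition}
For this system, $P=0$. If $N\ge3$, then $K(0)\ne0$, and $K(0)$ is not a projection.
\end{Proposition}

\begin{proof}
For a closed curve $\Gamma$, the operator $U(\Gamma)$ is multiplication by $\exp(i\oint_{q+\Gamma}A)$. Given $q$, choose $\Gamma$ so that $q+\Gamma$ runs to a small rectangle with small non-zero flux, goes round it, and comes back the same way. The phase then differs from $1$ in a neighbourhood of $q$, so every element of $\HH_0$ vanishes there. Thus $P=0$.

The operator $K_{2n}(0)$ is multiplication by a real function. Its value at $q$ is at least $1-2\beta_n(q)$, where $\beta_n(q)$ is the probability that the random closed curve $q+\Gamma$ meets a ball $\{|y|\le\varrho\}$ containing the support of $A$. The first $n$ rounds of $\Gamma$ have density $p_n(S_n)/p_{2n}(0)\le2^{N/2}$ with respect to the unconditioned law. The same holds for the last $n$ rounds, run backwards. Let $\ell$ be the total length of a round, taken independent of the $S_j$. With $S_0=0$, we obtain
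\[
 \beta_n(q)\le2^{1+N/2}\sum_{j\ge0}\mathbb P\bigl(|q+S_j|\le\varrho+\ell\bigr).
\]
For $N\ge3$, the function $\sum_{j\ge1}p_j$ is bounded and vanishes at infinity. Also $\EE(\varrho+\ell)^N<\infty$. By dominated convergence, the right-hand side tends to zero as $|q|\to\infty$. Hence $\langle\psi,K(0)\psi\rangle\ge\frac12\|\psi\|^2$ for all $\psi$ supported far enough from the origin. By Theorem~\ref{th:main}(i), $K(0)$ fixes no non-zero vector, so it is not a projection.
\end{proof}

For $N=2$, the same one-form gives $K=0$ by Theorem~\ref{th:main}(ii). The difference comes from P\'olya's dichotomy. With two times, a long curve almost certainly visits the region where closure fails. With three or more, it avoids this region with positive probability.

\section{Conclusion}\label{sec:conclusion}

The main result is that the sum over multi-time curves exists for every family of self-adjoint Hamiltonians and plays the role intended for it in \cite{KN}. Its unitarity is the quantum closure relation, and its classical limit on a compact phase space is governed exactly by the classical closure relation. The two stages of the multiform variational principle thus both have quantum counterparts: the integral over phase space paths for the equations of motion, and the sum over curves for closure. For compact real forms of the cyclotomic Gaudin multiform of \cite{CSV}, the resulting sum is unitary for every admissible value of $\hbar$.

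Three questions are left open. For non-confined systems with $N\ge3$, we have not studied how $K$ depends on the step size. Theorem~\ref{th:classical} gives $r_k\to1$ for every classical multiform on a compact K\"ahler phase space, but does not say when $r_k=1$ can be reached, as it is in Theorem~\ref{th:gaudin}. Finally, King and Nijhoff also considered Lagrangian two-forms, for which the sum runs over surfaces. Our proof of convergence uses the Markov property of a random curve, so that case will require a different method.

\end{document}
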